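\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Tight round bounds for first-order logic in sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every vertex of an $n$-vertex network wants to learn whether it satisfies a fixed first-order formula, using messages of $O(\log n)$ bits. How many rounds does this take if the network is sparse? The best known bound, due to Blin et al., is $O(\log n)$ for local formulas on classes of bounded expansion. We improve it to $O(\log n/\log\log n)$ and prove that this is optimal, even for detecting a $4$-cycle in a network with at most one cycle. We also pass from bounded expansion to all nowhere dense classes, where $n^{o(1)}$ rounds suffice. Among subgraph-closed classes this boundary is exact: on every other class, some local formula needs $\Omega(n^{1/3}/\log^2 n)$ rounds. For arbitrary formulas, and for counting subgraphs, the upper bounds hold with the diameter added. They all come from one deterministic scheme that resembles Bressan's approach to subgraph counting: orient the graph, work with the pieces reachable from its vertices, and pay only polynomially in the outdegree. The lower bounds are unconditional.
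\end{abstract}

\section{Introduction}

Fix a first-order formula $\varphi(x)$. This paper is about the following problem in the CONGEST model of distributed computing.
\begin{quote}
\textbf{Input:} an $n$-vertex graph $G$, which is also the communication network\\
\textbf{Output:} at every vertex $v$, whether $G\models\varphi(v)$
\end{quote}
For example, $\varphi$ may say that $x$ lies in an induced copy of a given pattern, or in a dominating set of size $10$. If $\varphi$ is \emph{local}, meaning that it depends only on a ball of constant radius around $x$, then $O(1)$ rounds suffice with unbounded messages. With messages of $O(\log n)$ bits, however, detecting a $4$-cycle already takes $\Omega(\sqrt n/\log n)$ rounds~\cite{DKO}. Bounded degeneracy does not remove the difficulty, since $6$-cycles need polynomially many rounds at degeneracy $2$~\cite{KR,Blin}.

Stronger forms of sparsity do help. Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOdist} asked about classes of bounded expansion, which include planar graphs and all proper minor-closed classes. Blin et al.~\cite{Blin} proved that on these classes local formulas take $O(\log n)$ rounds, and arbitrary formulas take $O(D+\log n)$ rounds, where $D$ is the diameter. This leaves two questions, which to our knowledge have remained open. First, is $\log n$ the right bound? It is the cost of finding an orientation of constant outdegree, but evaluating a formula might be easier. Second, where does efficient evaluation end? For sequential algorithms and subgraph-closed classes, the answer is the much larger family of nowhere dense classes~\cite{DKT,GKS}. No distributed counterpart of this theorem was known, and the quantifier elimination used for bounded expansion is not available there~\cite{Grobler}.

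We answer both questions. The right bound for bounded expansion is $\Theta(\log n/\log\log n)$. Moreover, a subgraph-closed class allows every local formula to be evaluated in $n^{o(1)}$ rounds if and only if it is nowhere dense.

\subsection{Results}

We first list the bounds, and then the general theorem behind them. Throughout, $B\ge\log n$ is the number of bits that an edge carries per round. Unless stated otherwise, $B=\Theta(\log n)$.

\subsubsection{Bounds}

All our algorithms are deterministic.

\begin{theorem}\label{thm:be}
On a class of bounded expansion, every local first-order formula can be evaluated in $O(\log n/\log\log n)$ rounds, and every first-order formula in $O(D+\log n/\log\log n)$ rounds. For general $B$, the term $\log n/\log\log n$ becomes $\lceil\log n/\log B\rceil$.
\end{theorem}

\begin{theorem}\label{thm:nd}
On a nowhere dense class, every local first-order formula can be evaluated in $n^{o(1)}$ rounds, and every first-order formula in $O(D)+n^{o(1)}$ rounds.
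\end{theorem}

The term $D$ is needed even for the sentence ``some vertex is red''. The next two theorems show that the bounds for local formulas cannot be improved. Both hold for randomised algorithms. Let $\varphi_4(x)$ say that $x$ lies on a $4$-cycle.

\begin{theorem}\label{thm:lb-be}
Let $n$ be large enough and $\log n\le B\le n^{1/48}$. Evaluating $\varphi_4$ on connected $n$-vertex graphs with at most one cycle takes more than $\log n/(48\log B)$ rounds.
\end{theorem}

Thus Theorem~\ref{thm:be} is tight on planar graphs and on graphs of treewidth $2$, and so is its trade-off between rounds and bandwidth.

\begin{theorem}\label{thm:lb-nd}
\leavevmode
\begin{enumerate}
\item[(a)] If a subgraph-closed class is not nowhere dense, then some local formula needs $\Omega(n^{1/3}/\log^2n)$ rounds on it, for infinitely many $n$.
\item[(b)] For every $f(n)=n^{o(1)}$ there is a nowhere dense class on which $\varphi_4$ needs more than $f(n)$ rounds, for infinitely many $n$.
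\end{enumerate}
\end{theorem}

Theorems~\ref{thm:nd} and~\ref{thm:lb-nd}(a) give the characterisation announced above. Table~\ref{tab} collects the bounds.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
networks & rounds for local formulas & reference\\
\midrule
bounded expansion & $O(\log n)$ & \cite{Blin}\\
bounded expansion & $O(\log n/\log\log n)$ & Theorem~\ref{thm:be}\\
at most one cycle & $\Omega(\log n/\log\log n)$ & Theorem~\ref{thm:lb-be}\\
nowhere dense & $n^{o(1)}$ & Theorem~\ref{thm:nd}\\
subgraph-closed, not nowhere dense & $\Omega(n^{1/3}/\log^2 n)$ & Theorem~\ref{thm:lb-nd}\\
\bottomrule
\end{tabular}
\caption{Upper bounds hold for every local formula, lower bounds for some local formula.}\label{tab}
\end{table}

\subsubsection{Techniques}

Both upper bounds follow from one statement. In it, $\nabla_\rho(G)$ is the largest density of a graph that appears in $G$ with its edges subdivided into paths of length at most $\rho$.

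\begin{theorem}\label{thm:main}
Let $\C$ be nowhere dense and let $\varphi(x)$ be a first-order formula. There are constants $\rho,c\ge1$ with the following property. If $G\in\C$ and the vertices know a number $\Delta\ge\max\{2,\nabla_\rho(G)\}$, then $\varphi$ can be evaluated in
\[
O\Big(D+\Big\lceil\frac{\log n}{\log\Delta}\Big\rceil+\Delta^c\,\frac{\log n}{B}\Big)
\]
rounds. The term $D$ can be dropped if $\varphi$ is local. The bound with $D$ also holds for counting the homomorphisms, the copies, and the induced copies of a fixed graph in $G$.
\end{theorem}

Our scheme resembles Bressan's algorithm for counting subgraphs~\cite{Bressan}. That algorithm orients the host graph with outdegree $d$, lists the pieces reachable from a few sources, and joins the results along a tree, using the vertices shared by the pieces as separators. Its cost is \emph{polynomial} in $d$ for every pattern, so it remains useful when $d$ grows with $n$.

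We also use an orientation and reachable pieces, for first-order formulas in a network. After we add some arcs, any two nearby vertices reach a common vertex. We use this to cover the network by clusters, each vertex joining only clusters whose centres it reaches. A dynamic program of constant depth then combines the clusters across separators of constant size.

The polynomial dependence on the outdegree pays off twice. On nowhere dense classes it absorbs the outdegree $n^{o(1)}$. On classes of bounded expansion it lets us use a deliberately worse orientation, whose outdegree is a small power of $\log n$, and such an orientation can be found in $o(\log n)$ rounds.

\subsection{Preliminaries and notation}

Graphs are finite and simple, and each vertex may carry a set of colours from a finite palette. We write $N_r[X]$ for the set of vertices within distance $r$ of $X$. Logarithms are to base $2$. Constants hidden in $O(\cdot)$ may depend on the class and the formula, but never on $G$, $n$, $B$ or $\Delta$.

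\paragraph{Logic.}
Formulas use adjacency, equality and colours. A formula $\varphi(x)$ is \emph{$t$-local} if, for all $G$ and $v$, we have $G\models\varphi(v)$ exactly when $G[N_t[v]]\models\varphi(v)$. It is \emph{local} if it is $t$-local for some $t$. The \emph{type} $\tp_k(A,\bar a)$ is the set of formulas of quantifier rank at most $k$ that the tuple $\bar a$ satisfies in $A$. For a fixed palette and tuple length there are finitely many types. Two types are equal if and only if Duplicator wins the corresponding $k$-round Ehrenfeucht--Fra\"iss\'e game~\cite{Libkin}. Distance at most $2^j$ is expressible with quantifier rank $j$.

\paragraph{Model.}
The network is connected and synchronous, and local computation is free~\cite{Peleg}. Each vertex knows $n$, its colours, its distinct $O(\log n)$-bit identifier, and the identifiers of its neighbours. In each round it may send a different $B$-bit message to each neighbour. A breadth-first spanning tree can be built, and its depth announced, in $O(D)$ rounds~\cite{Peleg90}. The lower bounds hold even if the identifiers are $1,\dots,n$ and each vertex only has to be correct with probability $2/3$.

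\paragraph{Sparsity.}
A \emph{$\rho$-subdivision} of $H$ replaces its edges by internally disjoint paths of length at most $\rho$. Let $\nabla_\rho(G)$ be the maximum of $|E(H)|/|V(H)|$ over all $H$ such that $G$ contains a $\rho$-subdivision of $H$. A class $\C$ has \emph{bounded expansion} if $\nabla_\rho$ is bounded on $\C$ for every $\rho$. It is \emph{nowhere dense} if for every $\rho$ there is a clique with no $\rho$-subdivision in any graph of $\C$. Bounded expansion implies nowhere denseness. We use three standard facts.

\begin{fact}[see \cite{NOnd,Sparsity}]\label{fact}
Let $\C$ be a class of graphs.
\begin{enumerate}
\item[(i)] If $\C$ is nowhere dense, then for every $\rho$ the maximum of $\nabla_\rho$ over the $n$-vertex graphs of $\C$ is at most $n^{o(1)}$.
\item[(ii)] If $\C$ is nowhere dense, then for every $\ell$ there are $s$ and a function $g$ as follows. For all $G\in\C$ and $X\subseteq V(G)$ with $|X|\ge g(m)$, there is a set $W$ of at most $s$ vertices such that some $m$ vertices of $X\setminus W$ are pairwise at distance more than $\ell$ in $G-W$.
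\item[(iii)] If $\C$ is subgraph-closed and not nowhere dense, then for some $p\ge0$ it contains every graph obtained by subdividing each edge of a graph exactly $p$ times.
\end{enumerate}
\end{fact}

\subsection{Related work}

Sequential first-order model checking takes linear time on classes of bounded expansion~\cite{DKT} and almost linear time on nowhere dense classes~\cite{GKS}. See~\cite{GS} for a recent simplified proof, and~\cite{DMT} for monadically dependent classes. In CONGEST, low treedepth colourings~\cite{NOdist} and sparse neighbourhood covers~\cite{Amiri} can be computed in $O(\log n)$ rounds on classes of bounded expansion. The closest work to ours is that of Blin et al.~\cite{Blin}. They also treat counting, optimisation and certification problems, of which we consider only subgraph counting.

Bressan's scheme extends that of Chiba and Nishizeki~\cite{CN}. We borrow the following ideas.
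\begin{itemize}
\item Trading outdegree for the speed of peeling is due to Barenboim and Elkin~\cite{BE}.
\item The arcs we add are the fraternal arcs of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{Sparsity}. Like Dvo\v{r}\'ak and T\r{u}ma~\cite{DT}, we add no transitive arcs.
\item Recursing on a cover and deleting a few vertices at each level is the method of Grohe, Kreutzer and Siebertz~\cite{GKS}. Lemma~\ref{lem:depth} is their splitter strategy, adapted to several centres.
\item Lemma~\ref{lem:swap}, and its use to restrict quantifiers, follow the rank-preserving argument of Dreier, M\"ahlmann and Siebertz~\cite{DMS}.
\item The lower bounds combine the reduction of Drucker, Kuhn and Oshman~\cite{DKO} with Linial's use of high girth to fool algorithms designed for trees~\cite{Linial}.
\end{itemize}
What we add is a cover algorithm whose many peeling rounds carry no identifiers, a dynamic program with polynomial congestion and only $O(1)$ global steps, and the matching lower bounds.

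\subsection{Organisation}

Section~\ref{sec:toy} explains the approach on $4$-cycles. Section~\ref{sec:dec} defines the decomposition and proves the upper bounds, assuming a lemma on covers. That lemma is proved in Section~\ref{sec:cover}. Section~\ref{sec:lb} contains the lower bounds.

\section{Exploiting shallow orientations}\label{sec:toy}

Consider $\varphi_4$ on a $d$-degenerate network. Suppose that the network is oriented acyclically with outdegree at most $d'$, and let every vertex send its list of out-neighbours to all its neighbours. An acyclically oriented $4$-cycle has a sink $m$. The vertex opposite to $m$ sees $m$ in two of the lists it received, so it finds the cycle and can notify the other three vertices. This takes $O(d')$ rounds; see~\cite{KR}.

To find the orientation, repeatedly delete all vertices with at most $2d\Delta$ remaining neighbours, and direct the remaining edges of a deleted vertex away from it, breaking ties by identifier. Every subgraph has average degree at most $2d$, so each step shrinks the graph by a factor $\Delta$. A step needs one bit per edge. Altogether we spend
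\[
O(\log n/\log\Delta+d\Delta)
\]
rounds. For constant $d$, the usual choice $\Delta=2$ gives $O(\log n)$, while $\Delta=\sqrt{\log n}$ gives $O(\log n/\log\log n)$.

Two things must be done to extend this to all formulas. First, the work after the orientation has to stay polynomial in the outdegree, however the quantifiers alternate. Second, larger radii require orienting auxiliary graphs whose edges are paths of the network. Sending $\Delta$ identifiers in each peeling step would cancel the gain, so the paths must be set up once and then used with single bits.

These requirements suggest the following accounting. In a \emph{short round} each edge carries $\Delta^{O(1)}$ bits, and in a \emph{long round} it carries $\Delta^{O(1)}\log n$ bits. An algorithm is \emph{economical} if it uses $O(\lceil\log n/\log\Delta\rceil)$ short rounds and $O(1)$ long rounds. As $\Delta\ge2$, constant factors are absorbed in $\Delta^{O(1)}$.

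Running $O(1)$ economical algorithms in sequence is economical. So is running many copies of one in parallel, provided that each vertex takes part in $\Delta^{O(1)}$ copies and each copy has an $O(\log n)$-bit name. Indeed, neighbours exchange their lists of names in one long round. From then on they concatenate their messages, padded to a common length, in the order of the names.

\section{Cluster decompositions}\label{sec:dec}

The following lemma is proved in Section~\ref{sec:cover}. Balls are taken in $A$, which need not be connected.

\begin{lemma}\label{lem:cover}
For every constant $r\ge1$ there is an economical algorithm that, on a subgraph $A$ of $G$ with $\nabla_{2r}(A)\le\Delta$, assigns to each vertex $x$ a centre $\ctr(x)$. The \emph{clusters}
\[
X_u=\bigcup_{x\,:\,\ctr(x)=u}N_r[x]
\]
satisfy the following.
\begin{enumerate}
\item[(a)] A nonempty cluster $X_u$ contains $u$, and all its vertices are within distance $2r$ of $u$ in $A[X_u]$.
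\item[(b)] Each vertex lies in $\Delta^{O(1)}$ clusters, and knows their centres.
\end{enumerate}
\end{lemma}

We apply the lemma recursively. At each level we cut out a few vertices and record their edges as colours.

\begin{definition}\label{def:task}
Fix a radius $R$. A \emph{task} is a coloured subgraph $A$ of $G$, together with a rooted tree $T_A$ in $G$ that contains $V(A)$. Let $Z\subseteq Y\subseteq V(A)$ be such that every vertex of $A^+=A[Y]$ is within distance $R$ of $Z$ in $A^+$. The graph $A^+$ may be given further colours. The \emph{child} of $A$ defined by $(Y,Z)$ is obtained as follows.
\begin{enumerate}
\item Each $v\in Y$ stores a shortest path in $A^+$ to every $z\in Z$ at distance at most $2R$ from $v$ in $A^+$. These paths are its \emph{routes}. It also keeps the routes it stored when $A$ and the ancestors of $A$ were formed.
\item Let $s_1,\dots,s_p$ be the vertices on the routes, new or old, stored by the vertices of $Z$.
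\item For each $s_a\in Y$, give $s_a$ a fresh colour $I_a$ and give its neighbours in $A^+$ a fresh colour $J_a$. Then delete from $A^+$ all edges incident with $s_1,\dots,s_p$.
\end{enumerate}
\end{definition}

The tree of a child will be specified when the child is formed. Two vertices are adjacent in $A^+$ if and only if they are adjacent in the child or, for some $a$, one has colour $I_a$ and the other $J_a$. This condition is quantifier-free. Hence \emph{the $k$-type of a vertex in the child determines its $k$-type in $A^+$}.

The depth of the recursion does not depend on the palette or on the sizes of the sets $Z$.

\begin{lemma}\label{lem:depth}
Let $\C$ be nowhere dense. There is $h$, depending only on $\C$ and $R$, such that for $G\in\C$ every task of depth $h$ is edgeless.
\end{lemma}

\begin{proof}
Take $s$ and $g$ from Fact~\ref{fact}(ii) with $\ell=2R$, and let $h=g(2s+2)$. Let $A_0,\dots,A_h$ be tasks, each a child of the previous one, and let $A_i^+$ and $Z_i$ be as in the definition of $A_i$. As graphs, $A_{i-1}\supseteq A_i^+\supseteq A_i$.

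Suppose that a vertex $v$ has a neighbour in $A_h$. For $i=1,\dots,h$, choose $z_i\in Z_i$ within distance $R$ of $v$ in $A_i^+$. Then $z_i$ has a neighbour in $A_i^+$. It is isolated in $A_i$, because it stores the trivial route to itself. Therefore the $z_i$ are distinct.

For $i<j$, both $z_i$ and $z_j$ are within distance $R$ of $v$ in $A_i^+$. So $z_j$ stores a route $Q_{ij}$ to $z_i$ in $A_i^+$, and no vertex of $Q_{ij}$ is incident with an edge of $A_j$. If $j<i'<j'$, then $Q_{i'j'}$ is a path of $A_j$ with at least one edge. Hence $Q_{ij}$ and $Q_{i'j'}$ are disjoint.

By the choice of $h$, there are a set $W$ of at most $s$ vertices and indices $i_1<\dots<i_{2s+2}$ whose vertices $z_{i_a}$ are pairwise at distance more than $2R$ in $G-W$. The $s+1$ paths $Q_{i_1i_2},Q_{i_3i_4},\dots$ are disjoint, so one of them avoids $W$. It has length at most $2R$, a contradiction.
\end{proof}

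An \emph{aggregation} on a rooted tree is a convergecast followed by a broadcast, in which each edge carries $O(\log n)$ bits. It can compute $O(1)$ sums or minima of $O(\log n)$-bit numbers, or spread $O(1)$ identifiers. If $Z$ and its counterparts for the ancestors have bounded size, then $p=O(1)$. Forming a child then takes $O(1)$ breadth-first searches of constant depth and one aggregation on the child's tree.

\subsection{Evaluating formulas via cluster decompositions}

Fix $k\ge1$, and put $r=2^{k+1}$ and $R=(k+1)r$.

\begin{theorem}\label{thm:types}
Let $G$ belong to a nowhere dense class, let $\nabla_{2r}(G)\le\Delta$, and let $A$ be a task with no ancestors. An economical algorithm together with $O(1)$ aggregations on $T_A$ lets every $x\in V(A)$ learn $\tp_k(A,x)$.
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:types}}

The recursive calls will tell each vertex its type inside its own cluster. We first show that distant vertices with the same cluster type are interchangeable, with no loss in quantifier rank.

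\begin{lemma}\label{lem:swap}
Let $N_r[x]\subseteq X$ and $N_r[x']\subseteq X'$ in a coloured graph $A$, and suppose that $\tp_k(A[X],x)=\tp_k(A[X'],x')$. If $\dist(x,x')>r$, and every entry of $\bar y$ is at distance more than $r$ from both $x$ and $x'$, then $\tp_k(A,\bar yx)=\tp_k(A,\bar yx')$.
\end{lemma}

\begin{proof}
We give a strategy for Duplicator on two copies of $A$. She keeps tuples $\bar a,\bar a',\bar c$, initially $x,x',\bar y$. When $j$ rounds remain, they satisfy:
\begin{enumerate}
\item[(1)] $\tp_j(A[X],\bar a)=\tp_j(A[X'],\bar a')$;
\item[(2)] $\bar a$ is within distance $2^k-2^j$ of $x$, and $\bar a'$ is within distance $2^k-2^j$ of $x'$;
\item[(3)] $\bar c$ is at distance more than $2^j$ from $\bar a$ and from $\bar a'$.
\end{enumerate}
By (2), (3) and $\dist(x,x')>2^{k+1}$, the three tuples are pairwise disjoint and non-adjacent. So by (1), the involution $\pi$ that exchanges $\bar a$ with $\bar a'$ and fixes $\bar c$ is a partial isomorphism of $A$. It suffices to keep all pebbled pairs in $\pi$.

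Let Spoiler choose $z$ in either copy, with $j\ge1$ rounds remaining. Suppose that $z$ is within distance $2^{j-1}$ of $\bar a$. By (2), a shortest path from $z$ to $\bar a$ lies in $X$. By (1), there is $z'\in X'$ with $\tp_{j-1}(A[X],\bar az)=\tp_{j-1}(A[X'],\bar a'z')$. Distance at most $2^{j-1}$ has rank $j-1$, so $z'$ is within distance $2^{j-1}$ of $\bar a'$. Duplicator appends $z$ to $\bar a$ and $z'$ to $\bar a'$. The case where $z$ is within distance $2^{j-1}$ of $\bar a'$ is symmetric. In the remaining case she appends $z$ to $\bar c$. In all cases (1)--(3) hold for $j-1$, and she answers $\pi(z)$.
\end{proof}

Now take a cover of $A$ from Lemma~\ref{lem:cover}, and give each vertex the \emph{label}
\[
\lambda(x)=\tp_k\big(A[X_{\ctr(x)}],x\big).
\]
Set $U_{-1}=\emptyset$. For $j=0,\dots,k$, let $M_j$ contain, for each label that occurs outside $N_r[U_{j-1}]$, the vertex of smallest identifier outside $N_r[U_{j-1}]$ with that label. Then let
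\[
U_j=N_r[U_{j-1}\cup M_j].
\]
The \emph{kernel} $A^*$ is $A[U_k]$ with $U_1,\dots,U_k$ added as colours. Put $M=M_0\cup\dots\cup M_k$. By induction, every vertex of $U_j$ is within distance $(j+1)r$ of $M$ in $A[U_j]$. Thus $(U_k,M)$ defines a child of $A$.

\begin{lemma}\label{lem:kernel}
If $x\notin U_0$, then $\tp_k(A,x)=\tp_k(A,m)$ for the vertex $m\in M_0$ with $\lambda(m)=\lambda(x)$. If $x\in U_0$, then $\tp_k(A^*,x)$ determines $\tp_k(A,x)$.
\end{lemma}

\begin{proof}
Let $z\notin U_j$. Then $z\notin N_r[U_{j-1}]$, so some $m\in M_j$ has the same label as $z$. The vertices $z$ and $m$ are at distance more than $r$ from each other and from $U_{j-1}$. Lemma~\ref{lem:swap} gives
\begin{equation}\label{eq:swap}
\tp_k(A,\bar yz)=\tp_k(A,\bar ym)\qquad\text{for every tuple $\bar y$ over $U_{j-1}$.}
\end{equation}
The case $j=0$ is the first claim.

For the second, let $\psi(x)$ have rank at most $k$, and write its universal quantifiers as negated existential ones. Obtain $\psi^*$ by restricting every quantifier at nesting depth $j$ to $U_j$. This does not change the rank. Consider a subformula $\theta$ in the scope of exactly $j$ quantifiers, with its free variables assigned in $U_j$. We claim that $\theta$ holds in $A$ if and only if $\theta^*$ holds in $A^*$.

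Atoms and connectives are immediate. If $\theta=\exists z\,\eta$ has a witness in $A$, then by~\eqref{eq:swap} it has one in $U_{j+1}$, and the claim follows by induction. For $\theta=\psi$ we get that $A\models\psi(x)$ if and only if $A^*\models\psi^*(x)$, for all $x\in U_0$.
\end{proof}

The dynamic program follows, with $h$ as in Lemma~\ref{lem:depth}.

\medskip
\noindent\textbf{Algorithm} \textsc{Types}$(A)$
\begin{enumerate}
\item If $A$ has depth $h$, count the vertices with each set of colours by an aggregation on $T_A$. As $A$ is edgeless, these counts and the colours of $x$ determine $\tp_k(A,x)$. Return.
\item Compute a cover of $A$ by Lemma~\ref{lem:cover}. For all clusters $X_u$ in parallel, form the child defined by $(X_u,\{u\})$ and call \textsc{Types} on it. Its tree is a breadth-first tree of $A[X_u]$ rooted at $u$. Each $x$ deduces $\lambda(x)$.
\item Compute the sets $M_j$ and $U_j$, using one aggregation and $O(1)$ searches of depth $r$ for each $j$. Form the child defined by $(U_k,M)$, with $A^+=A^*$ and with tree $T_A$, and call \textsc{Types} on it. Each $x\in U_0$ deduces $\tp_k(A,x)$.
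\item Spread the pairs $(\lambda(m),\tp_k(A,m))$ for $m\in M_0$ by an aggregation. Each $x\notin U_0$ adopts the type paired with its label.
\end{enumerate}

Correctness follows by induction from depth $h$ upwards, using Lemma~\ref{lem:kernel} and the observation after Definition~\ref{def:task}.

We check that all palettes have constant size. If this holds down to depth $i$, then there are $O(1)$ labels at each of these depths, and so all the sets $Z$ used so far have size $O(1)$. Hence $p=O(1)$, and the palette at depth $i+1$ has constant size too. There is no circularity, since $h$ depends only on the class and on $R$. In particular, a type can be written with $O(1)$ bits.

It remains to bound the cost. Apart from its recursive calls, a task uses one cover computation, $O(1)$ searches of constant depth in itself and in the graphs $A^+$ of its children, and $O(1)$ aggregations on each of the corresponding trees. Lemma~\ref{lem:cover} applies because every task is a subgraph of $G$.

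Say that a vertex \emph{takes part} in a task if it lies in the task's tree. A vertex taking part in a child of $A$ also takes part in $A$. By Lemma~\ref{lem:cover}(b), it takes part in $\Delta^{O(1)}$ children of $A$. Since the depth is constant, each vertex takes part in $\Delta^{O(1)}$ tasks overall. A task is named by the sequence of cluster centres and kernel steps that leads to it, which has $O(\log n)$ bits.

Run all tasks on a common schedule, in which the calls of step~2 are simultaneous and precede the call of step~3. The schedule has $O(2^h)$ phases. Only the initial task and its chain of kernel children use the initial tree. Every other tree has depth at most $2r$, so an aggregation on all of them at once takes $O(1)$ long rounds. Apart from $O(1)$ aggregations on the initial tree, the algorithm is therefore economical. \qed

\subsection{Counting subgraphs}

Counting needs no kernels. As in~\cite{Bressan}, once the preimage of a separator is fixed, the counts of the remaining parts multiply.

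\begin{lemma}\label{lem:count}
Let $H$ be a graph on $k$ vertices, let $G$ belong to a nowhere dense class, and let $\nabla_{2k}(G)\le\Delta$. An economical algorithm together with $O(1)$ aggregations on a spanning tree computes the numbers of homomorphisms, copies, and induced copies of $H$ in $G$.
\end{lemma}

\begin{proof}
By inclusion--exclusion, the last two numbers are fixed linear combinations of homomorphism counts of graphs on at most $k$ vertices~\cite{Lovasz}. Homomorphism counts multiply over connected components. So it suffices to count homomorphisms of connected graphs.

A \emph{pattern} is a connected rooted graph $Q$ on at most $k$ vertices, each with a list of admissible sets of colours. Let $\hom_x(Q,A)$ be the number of homomorphisms from $Q$ to $A$ that respect the lists and send the root to $x$. Let $\hom(Q,A)=\sum_x\hom_x(Q,A)$. We compute $\hom_x(Q,A)$ at $x$ for all patterns $Q$, using the recursion above with $r=k$, $R=2k$, and cluster children only. In an edgeless task, $x$ knows these numbers without communication.

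Otherwise let $X=X_{\ctr(x)}$, let $A'$ be the corresponding child, and let $S=\{s_1,\dots,s_p\}\cap X$. Every homomorphism counted by $\hom_x(Q,A)$ maps into $X$. Classify these homomorphisms by their restriction $f$ to the preimage $W$ of $S$. Thus $f$ is a list-respecting homomorphism from $Q[W]$ to $A[S]$, which sends the root to $x$ if the root is in $W$.

For a component $C$ of $Q-W$, obtain $C_f$ by narrowing its lists. No vertex may have a colour $I_a$, and every neighbour of $f^{-1}(s_a)$ must have the colour $J_a$. The components extend $f$ independently, so
\[
\hom_x(Q,A)=\sum_f\prod_C\hom(C_f,A'),
\]
where $\hom_x$ replaces $\hom$ for the component that contains the root, if there is one. The other components are rooted arbitrarily.

The coloured graph $A[S]$ and the $O(1)$ totals $\hom(C_f,A')\le n^k$ can be spread over $X$ by one aggregation. So $x$ can evaluate the formula. The cost analysis is that of Theorem~\ref{thm:types}, and a final aggregation sums over $x$.
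\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge1$ bound the rank of $\varphi$. Apply Theorem~\ref{thm:types} to $G$ with a breadth-first spanning tree. Building the tree and performing the aggregations takes $O(D)$ rounds. For counting, use Lemma~\ref{lem:count} instead.

If $\varphi$ is $t$-local with $t\ge1$, first apply Lemma~\ref{lem:cover} to $G$ with radius $t$. Then apply Theorem~\ref{thm:types} to all the graphs $G[X_u]$ in parallel, each with a breadth-first tree of depth at most $2t$. Since $N_t[x]\subseteq X_{\ctr(x)}$, the type of $x$ in its own cluster decides $\varphi(x)$. The whole algorithm is economical.

Finally, let $\rho$ be the largest index of $\nabla$ used, and let $\Delta^c$ and $\Delta^c\log n$ bound the message sizes in short and long rounds. With bandwidth $B$, an economical algorithm takes
\[
O\Big(\Big\lceil\frac{\log n}{\log\Delta}\Big\rceil\Big(1+\frac{\Delta^c}{B}\Big)+\frac{\Delta^c\log n}{B}\Big)
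=O\Big(\Big\lceil\frac{\log n}{\log\Delta}\Big\rceil+\frac{\Delta^c\log n}{B}\Big)
\]
rounds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:be} and~\ref{thm:nd}]
For bounded expansion, take $\Delta=\max\{2,\sup_{G\in\C}\nabla_\rho(G),B^{1/(2c)}\}$. Then $\log\Delta=\Omega(\log B)$ and $\Delta^c\log n/B=O(\log n/\sqrt B)=O(\log n/\log B)$. For a nowhere dense class, take the larger of $2$ and the maximum of $\nabla_\rho$ over its $n$-vertex graphs. By Fact~\ref{fact}(i), $\Delta=n^{o(1)}$.
\end{proof}

\section{Computing good covers}\label{sec:cover}

This section proves Lemma~\ref{lem:cover}. We first orient $A$ and a sequence of auxiliary graphs. We then study the pieces reachable from the vertices, and finally choose the centres.

\medskip
\noindent\textbf{Step 1: Orienting.}
We construct digraphs $F_1,\dots,F_{2r}$ on $V(A)$, where $F_\ell$ is an orientation of a graph $H_\ell$. Let $H_1=A$. For $\ell\ge2$, distinct vertices $u,v$ are adjacent in $H_\ell$ if there are $w$ and $1\le i<\ell$ with $w\to u$ in $F_i$ and $w\to v$ in $F_{\ell-i}$.

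The \emph{load} of a family of walks is the maximum number of times that they traverse an edge, or visit a vertex at an inner position. Endpoints are not counted.

\begin{lemma}\label{lem:orient}
An economical algorithm computes such digraphs with outdegree $\Delta^{O(1)}$. It also assigns to every arc of $F_\ell$ a \emph{link}, which is a walk of length $\ell$ in $A$ between the ends of the arc. The links have load $\Delta^{O(1)}$, and every vertex knows the links that contain it.
\end{lemma}

\begin{proof}
We use induction on $\ell$, and begin by forming \emph{candidate} walks for the edges of $H_\ell$. For $\ell=1$ these are the edges of $A$. For $\ell\ge2$, each vertex $w$ concatenates the links of every pair of its outgoing arcs that defines an edge of $H_\ell$.

An arc has only one tail, so an old link occurs in $\Delta^{O(1)}$ candidates. Likewise, $w$ is the junction of $\Delta^{O(1)}$ candidates. Hence the candidates have load at most some known $L=\Delta^{O(1)}$. In $O(1)$ long rounds, each candidate is announced along itself as a sequence of identifiers.

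Every vertex now knows its neighbours in $H_\ell$. Moreover, both ends of an edge of $A$ know the sorted list of the candidates that traverse it. So all vertices can send one bit to all their neighbours in $H_\ell$ in $\ell$ short rounds: the position of a bit in a message identifies its candidate and its place on it.

Next we bound the density of $H_\ell$. Take a subgraph with vertex set $W$ and $m$ edges. For each of its edges, shorten one candidate to a path. Select each vertex of $W$ independently with probability $1/2$. Call a path \emph{good} if both its ends are selected and none of its inner vertices is. This has probability at least $2^{-\ell-1}$, so some selection has at least $m/2^{\ell+1}$ good paths.

Each path shares an inner vertex with fewer than $\ell L$ others. We can therefore greedily keep at least $m/(2^{\ell+1}\ell L)$ good paths that are internally disjoint. They form an $\ell$-subdivision in $A$ of a graph on at most $|W|$ vertices. Since $\nabla_\ell(A)\le\Delta$,
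\[
m\le a|W|,\qquad\text{where }a=2^{\ell+1}\ell L\Delta .
\]

Now peel $H_\ell$. In each step, every remaining vertex with at most $2a\Delta$ remaining neighbours leaves, and tells its neighbours so with one bit. By the density bound, at most a $1/\Delta$ fraction of the vertices survives a step. So $\lfloor\log n/\log\Delta\rfloor+1$ steps suffice.

Direct each edge away from the end that left first, breaking ties by identifier. The outdegree is at most $2a\Delta=\Delta^{O(1)}$. The tail of each arc picks one of its candidates as the link, and announces it in $O(1)$ long rounds.
\end{proof}

\medskip
\noindent\textbf{Step 2: Reachable pieces.}
Give the arcs of $F_\ell$ weight $\ell$. The \emph{piece} $P_j(v)$ is the set of vertices reachable from $v$ by a directed walk of total weight at most $j$; it contains $v$. For constant $j$ it has $\Delta^{O(1)}$ elements, all within distance $j$ of $v$ in $A$.

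\begin{lemma}\label{lem:pieces}
\leavevmode
\begin{enumerate}
\item[(a)] If $\dist_A(u,v)\le r$, then $P_r(u)\cap P_r(v)\ne\emptyset$.
\item[(b)] If $u,v\in P_r(w)$, then $u\in P_{2r}(v)$ or $v\in P_{2r}(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a walk from $u$ to $v$ of total weight at most $2r$ that may use arcs forwards or backwards. Suppose that it contains two consecutive arcs $a\leftarrow b\to a'$, of weights $i$ and $i'$. If $a=a'$, delete both. Otherwise replace them by the arc between $a$ and $a'$ in $F_{i+i'}$. The number of arcs drops and the weight does not grow. Repeating this, we reach a walk in which no backward arc is followed by a forward arc.

For (a), start from a shortest path in $A$, whose edges are arcs of $F_1$. The final walk has the form $u\to\dots\to m\leftarrow\dots\leftarrow v$, so $m$ lies in both pieces.

For (b), start from $u\leftarrow\dots\leftarrow w\to\dots\to v$. Each replacement preserves the property that all backward arcs precede all forward arcs. So the final walk uses only one direction.
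\end{proof}

\medskip
\noindent\textbf{Step 3: Choosing the centres.}
Fix $x$. For $m,m'\in P_r(x)$, write $m\preceq m'$ if $m'\in P_{2r}(m)$. This relation is reflexive, and by Lemma~\ref{lem:pieces}(b) any two elements are comparable. Let $\ctr(x)$ be an element $u\in P_r(x)$ that maximises the number of $m$ with $m\preceq u$.

We claim that every $m\in P_r(x)$ satisfies $m\preceq m'\preceq u$ for some $m'$. Suppose that $m$ does not. Then every $m'\preceq u$ satisfies $m'\preceq m$. In addition $m\preceq m$ but $m\not\preceq u$, which contradicts the choice of $u$. Hence $u\in P_{4r}(m)$ for all $m\in P_r(x)$.

If $y\in N_r[x]$, then by Lemma~\ref{lem:pieces}(a) some $m$ lies in $P_r(x)\cap P_r(y)$. Therefore
\begin{equation}\label{eq:centre}
\ctr(x)\in P_{5r}(y)\qquad\text{for all }y\in N_r[x].
\end{equation}
So $y$ lies in at most $|P_{5r}(y)|=\Delta^{O(1)}$ clusters. Also, $\ctr(x)$ is within distance $r$ of $x$, and a shortest path between them lies in $N_r[x]\subseteq X_{\ctr(x)}$. This gives the radius bound in Lemma~\ref{lem:cover}(a).

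To compute $\ctr(x)$, the vertex $x$ only needs the arcs on directed walks of weight at most $3r$ starting at $x$. It learns them if, $3r$ times, the head of every arc sends the arcs it has collected so far, beginning with its own outgoing arcs, along the link to the tail. This takes $O(1)$ long rounds. Finally, each $x$ floods the identifier of $\ctr(x)$ to distance $r$. By~\eqref{eq:centre}, a vertex forwards only $\Delta^{O(1)}$ distinct identifiers, so this takes $r$ long rounds. Lemma~\ref{lem:cover} follows. \qed

\section{Lower bounds}\label{sec:lb}

We use two known results.

\begin{fact}[\cite{KS,Razborov}]\label{fact:disj}
Let Alice hold $X\subseteq E$ and Bob hold $Y\subseteq E$, with the promise that $|X\cap Y|\le1$. Deciding whether $X\cap Y=\emptyset$ with probability at least $2/3$ requires $\Omega(|E|)$ bits of communication.
\end{fact}

\begin{fact}[\cite{ES}]\label{fact:girth}
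For all $d,g\ge3$ there is a $d$-regular graph of girth at least $g$ with at most $4d^{\,g}$ vertices.
\end{fact}

\begin{lemma}\label{lem:sim}
Suppose that each input $(X,Y)$ of Fact~\ref{fact:disj} defines a graph on a fixed set of at most $n$ vertices, split into two sides. The edges within the first side depend only on $X$, those within the second side depend only on $Y$, and the $K$ edges between the sides are fixed. Let $V$ be a fixed subset of the first side, and let $b_v(X,Y)$, for $v\in V$, be bits that are all zero exactly when $X\cap Y=\emptyset$. If a $t$-round algorithm makes each $v\in V$ output $b_v(X,Y)$ with probability at least $2/3$, then $tBK\log n=\Omega(|E|)$.
\end{lemma}

\begin{proof}
Alice and Bob each simulate one side, in $O(\log n)$ independent runs, exchanging $O(tBK\log n)$ bits. Alice takes the majority output at each vertex of $V$. With probability at least $2/3$ all the majorities are correct, and then she knows the answer.
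\end{proof}

Let $\Gamma=(V,E)$ be a graph on $K$ vertices with girth at least $5$. For $X,Y\subseteq E$ with $|X\cap Y|\le1$, let $G(X,Y)$ consist of $V$ with the edges $X$, a copy $V'$ of $V$ with the edges $Y$, and the matching $\{vv':v\in V\}$. A $4$-cycle in this graph must use exactly two matching edges. So $v\in V$ lies on a $4$-cycle if and only if it is incident with an edge of $X\cap Y$.

\begin{lemma}\label{lem:ball}
If $\Gamma$ has girth more than $2j+1$, then every ball of radius $j$ in $G(X,Y)$ induces a graph with at most one cycle.
\end{lemma}

\begin{proof}
The ball projects into a ball of radius $j$ in $\Gamma$, which induces a tree. Consider the part of $G(X,Y)$ that lies over this tree. Delete one copy of the common edge of $X$ and $Y$, if it is present. Contracting the matching edges now gives a forest without parallel edges. Thus deleting at most one edge left a forest.
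\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-be}]
Suppose that an algorithm runs in $t=\lfloor\log n/(48\log B)\rfloor\ge1$ rounds. Let $d=\lceil B\log^3n\rceil\le B^4$, and take $\Gamma$ from Fact~\ref{fact:girth} with $g=2t+4$. Then
\[
K\le4B^{8t+16}\le4B^{24t}\le4\sqrt n .
\]
Attach a pendant path of length $t+1$ to each vertex of $V$ in $G(X,Y)$. The resulting graph $G'$ has $K(t+3)\le n$ vertices, and we give them fixed identifiers from $\{1,\dots,n\}$. Run the algorithm on $G'$ for $t$ rounds, telling the vertices that the network has $n$ vertices. Although $G'$ is not a legal input, we claim that each $v\in V$ is correct with probability at least $2/3$.

Take the subgraph of $G'$ induced by $N_{t+1}[v]$. It is connected and, by Lemma~\ref{lem:ball}, has at most one cycle. It contains a vertex at distance exactly $t+1$ from $v$. Attach to that vertex a path made of all the unused identifiers. This gives a legal $n$-vertex input $G_v$.

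The vertices within distance $t$ of $v$ have the same initial knowledge in $G_v$ and in $G'$. So the output of $v$ has the same distribution in both. Since $t+1\ge2$, the vertex $v$ lies on a $4$-cycle in $G_v$ if and only if it does in $G'$. This proves the claim.

Apply Lemma~\ref{lem:sim}, with $V'$ as the second side. As $|E|=Kd/2$, we get $tB\log n=\Omega(d)$, and so $t=\Omega(\log^2n)$. For large $n$ this contradicts $t\le\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-nd}]
Obtain $G^+(X,Y)$ from $G(X,Y)$ by adding a hub and joining it to each vertex of $V'$ by a path of length $2$. This graph is connected, has $3K+1$ vertices, and has no new $4$-cycles.

(a) Let $p$ be as in Fact~\ref{fact}(iii). Let $\Gamma$ be the incidence graph of a projective plane, which has girth $6$ and $\Theta(K^{3/2})$ edges. Start from the graph with all edges of $E$ present on both $V$ and $V'$, together with the matching and the hub paths, and subdivide every edge exactly $p$ times. For each edge of $E\setminus X$ on $V$, and each edge of $E\setminus Y$ on $V'$, delete one edge of the corresponding path.

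The result is a connected graph of the class, on a fixed set of $n=O(K^{3/2})$ vertices. Its cycles are the subdivided cycles of $G^+(X,Y)$. Consider the local formula ``$x$ lies on a cycle of length $4(p+1)$''. It holds at some vertex of $V$ if and only if $X\cap Y\ne\emptyset$. Let the first side consist of $V$ and the vertices that subdivide edges within $V$. Exactly $K$ edges leave it, so Lemma~\ref{lem:sim} gives
\[
t=\Omega(\sqrt K/\log^2n)=\Omega(n^{1/3}/\log^2n).
\]

(b) For each $g\ge5$, take $\Gamma$ from Fact~\ref{fact:girth}. The graphs $G^+(X,Y)$ have $n\le13d^{\,g}$ vertices. By Lemma~\ref{lem:sim}, evaluating $\varphi_4$ on them takes
\[
\Omega(d/\log^2n)=\Omega(n^{1/g}/\log^2n)
\]
rounds. Choose $d=d(g)\ge g$ so large that this exceeds $f(n)$. Let $\C$ consist of all these graphs, over all $g$ and all $X,Y$ with $|X\cap Y|\le1$.

It remains to show that $\C$ is nowhere dense. Fix $\rho$. All but finitely many graphs of $\C$ have $g>4\rho+1$. Suppose that one of these contains a $\rho$-subdivision of $K_5$. After deleting the hub, a $\rho$-subdivision of $K_4$ remains. It lies in $G(X,Y)$, because the neighbours of the hub now have degree one. It is contained in a ball of radius $2\rho$ and has more than one cycle, which contradicts Lemma~\ref{lem:ball}.
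\end{proof}

\section{Conclusions}

Keeping the cost polynomial in the outdegree of an orientation gives the optimal number of rounds for local first-order formulas on classes of bounded expansion. It also identifies nowhere denseness as the limit of subpolynomial evaluation on subgraph-closed classes. Our matching lower bounds concern local formulas; we do not know whether the term $\log n/\log\log n$ is needed for sentences on networks of much smaller diameter. Classes that are closed only under induced subgraphs also remain open.

\end{document}
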